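# CUR Matrix Decompositions in Near-Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relative-error CUR decomposition of an $m\times n$ matrix $A$ consists of $c$ columns $C$ of $A$, $r$ rows $R$ of $A$, and a matrix $U$ with $\|A-CUR\|_F^2\le(1+\varepsilon)\|A-A_k\|_F^2$. Boutsidis and Woodruff obtained the optimal parameters $c,r=O(k/\varepsilon)$ and $\operatorname{rank}(U)\le k$. The best known running time for these parameters is $O(\mathrm{nnz}(A))+(m+n)\,\mathrm{poly}(k/\varepsilon)$. We obtain them in time
$$O\big(\mathrm{nnz}(A)+(k^\omega/\varepsilon^2)^{1+\eta}\big)$$
for every fixed $\eta>0$, where $\omega$ is the matrix multiplication exponent. The second term depends on neither the dimensions nor the spectrum of $A$. Up to $\eta$, its exponent of $1/\varepsilon$ is forced by the size of $U$, and its exponent of $k$ is that of matrix inversion.

## 1 Introduction

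A CUR decomposition describes a matrix through a few of its own columns and rows. Throughout, $A_k$ denotes a best rank-$k$ approximation of $A$.

**Definition 1.1 (The CUR problem).** Given $A\in\mathbb R^{m\times n}$, $1\le k<\operatorname{rank}(A)$ and $0<\varepsilon<1$, return the indices of $c$ columns $C$ and $r$ rows $R$ of $A$, and the entries of $U\in\mathbb R^{c\times r}$, such that $\operatorname{rank}(U)\le k$ and
$$\|A-CUR\|_F^2\le(1+\varepsilon)\|A-A_k\|_F^2 .$$

Boutsidis and Woodruff [1] proved that $c,r=\Theta(k/\varepsilon)$ is the right size. Their algorithm takes time $O(\mathrm{nnz}(A)\log n)+(m+n)\,\mathrm{poly}(\log n,k,1/\varepsilon)$. Song, Woodruff and Zhong [2] removed the logarithms. The output, however, has only $O(k^2/\varepsilon^2)$ entries, which suggests two questions.

1. **Dimension-free CUR.** Can the factor $m+n$ be removed from the additive term?
2. **Optimal exponents.** What are the right powers of $k$ and $1/\varepsilon$ in that term?

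This paper answers both.

### 1.1 Outline

Section 2 reviews earlier work. Section 3 collects known tools, and Section 4 develops new ones. Section 5 presents and analyzes the algorithm. Section 6 contains the lower bounds.

### 1.2 Summary of contributions

We count arithmetic operations on real numbers. Following the usual convention (see [3]), the SVD of an $a\times a$ matrix is exact and costs $a^{\omega+o(1)}$. We assume that $A$ has no zero rows or columns.

**Theorem 1.2.** Fix $\eta>0$. There is a randomized algorithm that, for all $A$, $k$ and $\varepsilon$, solves the CUR problem with $c,r=O(k/\varepsilon)$, with probability at least $0.9$, in time
$$O\big(\mathrm{nnz}(A)+(k^\omega/\varepsilon^2)^{1+\eta}\big).$$
Only the constant in the running time depends on $\eta$.

Thus the time is $O(\mathrm{nnz}(A))$ whenever $k^\omega/\varepsilon^2\le\mathrm{nnz}(A)^{0.99}$, even if $A$ has $O(1)$ entries per row. Theorem 6.1 shows that $U$ can be forced to have $\Omega(\varepsilon^{-2})$ nonzero entries when $k=1$ and $\mathrm{nnz}(A)=O(1/\varepsilon)$. It also shows that the CUR problem contains $k\times k$ matrix inversion.

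### 1.3 Overview of techniques

Sketching at constant accuracy gives $A=Q\Sigma V^T+E$, where the first term has rank at most $2k$. After scaling, $\|E\|_2\le1$ and $\|E\|_F^2=O(d)$, for some $d$ between $k$ and $O(k/\varepsilon)$. We must then capture each of the top $k$ squared singular values of $A$ to additive accuracy $g\approx d\varepsilon/k$.

Power iteration needs about $1/g$ steps for this. We simulate a step by an unbiased estimator that keeps about $k/\varepsilon$ sampled coordinates and reads about $dk/\varepsilon$ entries of $E$, arranged in $d\times d$ blocks. Its variance is well below $g$. The whole iteration reads about $k^2/\varepsilon^2$ entries, whatever $d$ is. The blocks allow fast matrix multiplication.

Over so many steps, large eigenvalues would amplify the noise. We therefore deflate them first, measuring progress by a trace potential. We then recover the deflated directions from resolvents of the deflated matrix. The result is a subspace of dimension about $k$ that contains a good rank-$k$ solution.

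A multilevel estimator of Gram matrices extracts this solution. Two sampled regressions turn it into a CUR decomposition.

## 2 Related work

The following algorithms achieve $c,r=O(k/\varepsilon)$ and $\operatorname{rank}(U)\le k$.

| Reference | Running time |
|---|---|
| [1] | $O(\mathrm{nnz}(A)\log n)+(m+n)\,\mathrm{poly}(\log n,k,1/\varepsilon)$ |
| [2, Theorem C.48] | $O(\mathrm{nnz}(A))+(m+n)\,\mathrm{poly}(k,1/\varepsilon)$ |
| Theorem 1.2 | $O(\mathrm{nnz}(A)+(k^\omega/\varepsilon^2)^{1+\eta})$ |

For low-rank approximation with explicit factors and $k=(m+n)^{\Omega(1)}$, Chepurko, Clarkson, Kacham and Woodruff [3] obtain time $O(\mathrm{nnz}(A)+(m+n)(k^{\omega-1}+k^{1.01})/\varepsilon+\mathrm{poly}(k/\varepsilon))$. The quantum-inspired algorithm of [4] returns a CUR-type factorization without a factor $m+n$. Its additive term is $\tilde O(k^3/\varepsilon^6)$ plus terms that grow with $\|A\|_F^2/\sigma_k^2(A)$.

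Several of our ideas have precedents.

- Repeated unbiased sparsification of iterates is the principle of fast randomized iteration [5], extended to subspaces in [6] and to linear systems in [7]. Our version also samples the matrix, and it needs no gap and no starting guess.
- The telescoping estimator of Section 4.3 is an instance of multilevel Monte Carlo [8].
- Chen and Price [9] showed that $O(k/\varepsilon)$ rows, chosen without seeing the response, suffice for regression. Section 4.4 gives an elementary construction within our time bound.
- Lemma 5.3 uses the range-finder argument of [10], and Lemma 5.6 is a variational form of the Birman–Schwinger principle.
- Choosing one side of a CUR decomposition from a rank-$k$ factor on the other side follows [1, 2].

## 3 Tools from existing literature

### 3.1 Conventions

Write $\|\cdot\|$ for the Euclidean and spectral norms. Let $\sigma_i=\sigma_i(A)$, $\tau=\|A-A_k\|_F^2$ and $s=k/\varepsilon$. Fix a small $\gamma>0$ and a large $M_0=M_0(\gamma)$, and put
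$$M=\mathrm{nnz}(A)+s+M_0,\qquad K=M^\gamma,\qquad \ell=\lceil\log_2M\rceil .$$

Constants in $\lesssim$ and $\asymp$, and exponents in $K^{O(1)}$, are absolute. The notation $\tilde O$ hides powers of $\ell$. By the choice of $M_0$, every such power that occurs is at most $K^{1/4}$. "With high probability" (w.h.p.) means with failure probability $M^{-C}$ for a large enough constant $C$.

A computation is **cheap** if it takes time $K^{O(1)}s^2k^{\omega-2}$. It is **fast** if it takes that time plus $O(\mathrm{nnz}(A))$. By blocking, a matrix product with dimensions $a$, $a'$ and $K^{O(1)}k$, in any order, costs $K^{O(1)}(a+k)(a'+k)k^{\omega-2}$.

A matrix with at most $2k$ columns is **compressed** if it is given as a sparse matrix times a dense matrix, where the sparse factor has $O(\mathrm{nnz}(A))$ nonzeros and $K^{O(1)}s$ columns. After a linear-time bucket sort, an entry of a sparse matrix can be looked up in time $O(\ell)$.

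### 3.2 Sparse subspace embeddings

**Lemma 3.1 ([11]).** For $j\le M^{O(1)}$ there is a random matrix $\Pi$, with $O(Kj\ell)$ rows and $O(1/\gamma)$ nonzeros per column, with the following property. For each fixed $X$ of rank at most $j$, w.h.p. $\frac12\|Xx\|^2\le\|\Pi Xx\|^2\le\frac32\|Xx\|^2$ for all $x$.

We call $\Pi$ an embedding of order $j$. If $Y$ is compressed, the SVD of $\Pi Y$ yields a compressed basis of its range with singular values in $[1/2,1]$. We call this fast operation *conditioning* $Y$. We also need three standard consequences.

**Lemma 3.2.** For fixed $X$ of rank at most $M$, w.h.p.:

(a) $\|\Pi X\|_F\asymp\|X\|_F$ and $\|\Pi X\|^2\lesssim\|X\|^2+\|X\|_F^2/j$.

(b) $\sigma_i^2(X)\lesssim\sigma_i^2(\Pi X)\lesssim\sigma_i^2(X)+\|X-X_j\|_F^2/j$ for $i\le j$.

(c) $\|\Pi X-(\Pi X)_k\|_F\asymp\|X-X_k\|_F$, if $j/k$ exceeds an absolute constant.

*Proof.* For (a), split the SVD of $X$ into blocks $X^{(a)}$ of $j$ consecutive terms and apply Lemma 3.1 to each. Their row spaces are orthogonal. This gives the Frobenius claim, and also
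$$\|\Pi X\|^2\lesssim\sum_a\|X^{(a)}\|^2\le\|X\|^2+\|X\|_F^2/j.$$

The lower bound in (b) holds because $\Pi X_j$ is $\Pi X$ times a projector. The upper bound follows from Weyl's inequality and (a) for $X-X_j$.

The upper bound in (c) is (a) for $X-X_k$. For the lower bound let $\tau'=\|X-X_k\|_F^2$. If $\|X-X_j\|_F^2\le\tau'/2$, use (b). Otherwise $\Pi(X-X_j)$, which is also $\Pi X$ times a projector, has squared Frobenius norm $\gtrsim\tau'$ and squared spectral norm $\lesssim\tau'/j$. Removing $k$ of its singular values leaves $\gtrsim\tau'$. ∎

### 3.3 Randomized sampling

A *sampling matrix* for a distribution $p$ has $a$ independent rows, each equal to $e_i^T/\sqrt{ap_i}$ with probability $p_i$. A matrix $X$ is **$h$-flat** for $p$ if $\|e_i^TX\|^2\le hp_i$ for all $i$.

**Lemma 3.3 (see [3]).** From $O(1/\gamma)$ products of $X$ with vectors, one obtains a positive distribution for which $X$ is w.h.p. $K^2\|X\|_F^2$-flat.

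*Proof.* Multiply $X$ by $O(1/\gamma)$ Gaussian vectors. W.h.p. every squared row norm of the product is between $1/K$ and $O(\ell)$ times that of $X$. Normalize these values and average with the uniform distribution. ∎

**Lemma 3.4.** Let $X$ be $h$-flat and let $S$ be a sampling matrix with $a$ rows. For fixed $y$,
$$\mathbb E S^TSy=y,\qquad \mathbb E\|Sy\|^2=\|y\|^2,\qquad \mathbb E\|X^T(S^TS-I)y\|^2\le(h/a)\|y\|^2 .$$
If $\|X\|\le1$ and $a\ge h\ell$, then w.h.p. $\|X^T(S^TS-I)X\|\lesssim\sqrt{h\ell/a}$.

The first three claims are direct calculations. The last is the matrix Bernstein inequality [12].

### 3.4 Approximate SVD

**Lemma 3.5 ([13, Theorem 1]).** With probability $0.99$, $O(\ell)$ steps of simultaneous iteration on $W$ return $X=[x_1,\dots,x_j]$ with orthonormal columns such that:

- $\|W-XX^TW\|\le\frac32\|W-W_j\|$, and likewise in the Frobenius norm;
- $\big|\|W^Tx_i\|^2-\sigma_i^2(W)\big|\le\frac12\sigma_{j+1}^2(W)$ for $i\le j$.

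This is cheap if $j\le2k$ and both dimensions of $W$ are at most $K^{O(1)}s$.

## 4 New tools

### 4.1 A coarse decomposition

**Lemma 4.1.** There is an absolute constant $\theta\in(0,1/4]$ for which the following holds with probability $0.97-o(1)$. A fast algorithm rescales $A$ and finds an integer $d$ with $3k\le d\lesssim s$ and a decomposition $A=Q\Sigma V^T+E$ such that:

(a) $Q$ and $V$ are compressed, with singular values in $[1/2,1]$.

(b) $\|E\|\le1$, $\|E\|_F^2\lesssim d\asymp\tau$, and $\sum_{k<i\le2k}\sigma_i^2\le k$.

(c) Each $i\le k$ has $\sigma_i^2\ge4\theta$ or $\sigma_i^2\le\tau/s$.

(d) $[Q,E]$ and $[V,E^T]$ are $h_0$-flat for known distributions $p$ and $p'$, where $h_0=K^3d$.

(e) Any $a$ rows of $Q$ or $V$ can be computed in time $K^{O(1)}(a+d)dk^{\omega-2}$. Any $a\times a'$ submatrix of $E$ can be computed in time $K^{O(1)}(a+d)(a'+d)k^{\omega-2}$.

*Proof.* Let $t=\max\{\tau/s,\ k^{-1}\sum_{k<i\le2k}\sigma_i^2\}$, so that $\sigma_{2k+1}^2\le t\le\tau/k$. Apply embeddings of order $\Theta(s)$ to both sides of $A$, and apply Lemma 3.5 to the result with $j=k$ and $j=2k$. By Lemma 3.2 this determines $\tau$ and $t$ within constant factors. Choose $d\asymp\tau/t$ with $d\ge3k$.

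Let $\Pi$ have order $d$ and put $A'=A\Pi^T$. Let $V_d$ hold the right singular vectors of $A_d$, and put $Y=(V_d^T\Pi^T)^\dagger V_d^T$. Then $\|Y\|\lesssim1$ and
$$A-A'Y=(A-A_d)(I-\Pi^TY).$$
Call a matrix *small* if its squared spectral norm is $\lesssim t$ and its squared Frobenius norm is $\lesssim\tau$. By Lemma 3.2(a), $A-A'Y$ is small.

Now embed the whole range of $A'$, and apply Lemma 3.5 with $j=2k$ to the transpose of the result. This gives $X$ with $A'(I-XX^T)$ small, by Lemma 3.2(a,b). Obtain $Q$ by conditioning $A'X$. Since $A-A'XX^TY$ is small, so is $E_0=(I-QQ^\dagger)A$.

With a fresh embedding $\Pi'$ of order $d$, set
$$E=A-Q(\Pi'Q)^\dagger\Pi'A=E_0-Q(\Pi'Q)^\dagger\Pi'E_0 .$$
This matrix is small by Lemma 3.2(a). Conditioning the transpose of $(\Pi'Q)^\dagger\Pi'A$ writes that matrix as $\Sigma V^T$.

Rescale so that $\|E\|\le1$ and $4\theta\le t\le1$. This gives (a) and (b). If $i\le k$ and $\sigma_i^2<t$, then $t=\tau/s$, which gives (c). Lemma 3.3 gives (d). The sparse factors of $Q$ and $V$ have only $K^{O(1)}d$ columns, which gives (e). ∎

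We fix this decomposition and the following parameters. Let $g\le\theta/100$ be a small constant multiple of $d/s$, so that $kg\asymp\varepsilon\tau$. Put
$$\xi=g/K,\qquad h=K^3h_0,\qquad\beta=\lceil Kh\rceil .$$
Let $N$ be the least multiple of $\beta$ that is at least $h/\xi$. Then $s\le N\le K^{O(1)}s$. Unless stated otherwise, row sampling matrices $S$ use $p$ and column sampling matrices $T$ use $p'$.

### 4.2 Sampled power iteration

We represent a vector as $y=ET^Tw$. The first lemma samples $y$ while reading only a few blocks of $E$.

**Lemma 4.2 (Transfer).** Let $T$ be a stack of one or two sampling matrices with $N$ rows each, and let $N'\in\{\beta,N\}$. One can draw a sampling matrix $S$ with $N'$ rows and a linear map $w\mapsto w'$ with the following properties. For every fixed $w$, with $y=ET^Tw$, and every $h$-flat $X$ with $\|X\|\le1$,
$$\mathbb ES^Tw'=y,\qquad \mathbb E\|w'\|^2\le\|y\|^2+\tfrac2K\|w\|^2,$$
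$$\mathbb E\|X^T(S^Tw'-y)\|^2\lesssim\tfrac h{N'}\big(\|y\|^2+\|w\|^2\big).$$
Applying the map to $\tilde O(k)$ vectors costs $K^{O(1)}sdk^{\omega-2}$. The same holds with $E^T$ in place of $E$.

*Proof.* For each $a=1,\dots,N'/\beta$, independently sample $\beta$ terms of the sum $T^Tw=\sum_lT^Te_lw_l$, uniformly with replacement. Rescale them to form an unbiased estimate $x_a$ of $T^Tw$. Every column of $ET^T$ has squared norm at most $h/N$, so
$$\mathbb E\|Ex_a-y\|^2\le(2h/\beta)\|w\|^2 .$$
Draw independent sampling matrices $S_a$ with $\beta$ rows. Let $S$ be the stack of the $S_a$, and $w'$ the stack of the $S_aEx_a$, both multiplied by $\sqrt{\beta/N'}$.

Then $S^Tw'$ is the average of the independent unbiased estimates $S_a^TS_aEx_a$, and $\|w'\|^2$ is the average of the $\|S_aEx_a\|^2$. By Lemma 3.4, each estimate has variance $\lesssim(h/\beta)(\|y\|^2+\|w\|^2)$ after multiplication by $X^T$. The three claims follow. Each $a$ uses one $\beta\times\beta$ submatrix of $E$, which gives the cost. ∎

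A **state** is a pair $(T,w)$, where $T$ is a stack of two sampling matrices with $N$ rows each. Its **value** is $y=ET^Tw$. By Lemma 3.4, w.h.p. $\|ET^T\|\lesssim1$ for every $T$ that we draw.

Let $F$ be an $h$-flat matrix with $n$ rows and $\|F\|\le1$. For a *source* $a=(a_1,a_2)$ define
$$\tilde B=E(I-FF^T)E^T,\qquad\Gamma a=\tilde BQa_1+EFa_2 .$$
One **step** with source $a$ acts on $(T,w)$ as follows.

1. Transfer $(T,w)$ to $(S,w_1)$ with $N'=N$, and add $SQa_1$ to $w_1$.
2. Transfer $(S,w_1)$ to $(T_1,w_2)$, using $E^T$ and $N'=N$.
3. Draw $T_2$ and put $w_3=T_2F(a_2-F^TT_1^Tw_2)$. The new state is $([T_1;T_2],[w_2;w_3])$.

A step is linear in $(w,a)$, and its random choices do not depend on $(w,a)$. When it is applied to a matrix of weights, all columns share these choices. Lemmas 3.4 and 4.2, applied to the three stages in order, show that the new value $y^+$ and weights $w^+$ satisfy
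$$\begin{aligned}
\mathbb Ey^+&=\tilde By+\Gamma a,\\
\mathbb E\|y^+-\mathbb Ey^+\|^2&\lesssim\xi(\|y\|^2+\|w\|^2+\|a\|^2),\\
\mathbb E\|w^+\|^2&\lesssim\|y\|^2+\|a\|^2+\|w\|^2/K .
\end{aligned}\tag{1}$$
In the second stage, Lemma 4.2 is used for both $X=E^T$ and $X=F$. The factor $1/K$ in (1) keeps the weights bounded over many steps.

**Lemma 4.3.** Let $\max\{\|\tilde B\|,\theta\}\le z\le2$ and $q=\tilde O(1/g)$. From a fixed state with value $y_0$ and weights $w_0$, run $q$ steps with fixed sources $a_0,\dots,a_{q-1}$, dividing by $z$ after each. Put $\bar y_0=y_0$ and $\bar y_{j+1}=(\tilde B\bar y_j+\Gamma a_j)/z$.

Suppose that $\mu_0\le\dots\le\mu_{q-1}$, $\|w_0\|\le\mu_0$ and $\|\bar y_j\|+\|a_j\|\le\mu_j$. Then $\nu=y_q-\bar y_q$ satisfies, for every $z'\ge z$,
$$\mathbb E\|w_q\|^2\lesssim\mu_{q-1}^2,\qquad\mathbb E\|\nu\|^2\lesssim q\xi\mu_{q-1}^2,$$
$$\mathbb E\,\nu^T(z'I-\tilde B)\nu\lesssim\xi\sum_{j<q}\mu_j^2\Big(z'-z+\frac1{q-j}\Big).$$

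*Proof.* We have $y_j-\bar y_j=\sum_{i<j}(\tilde B/z)^{j-1-i}\zeta_i$ with martingale differences $\zeta_i$. We claim that $\mathbb E\|y_j\|^2\le2\mu_j^2$ and $\mathbb E\|w_j\|^2\le C\mu_j^2$ for a large absolute $C$.

Suppose this holds up to $j$. Then (1) gives $\mathbb E\|\zeta_i\|^2\lesssim C\xi\mu_i^2$ for $i\le j$, and $\mathbb E\|w_{j+1}\|^2\lesssim(1+C/K)\mu_j^2$. Since $q\xi=\tilde O(1/K)$, the claim follows for $j+1$.

The conclusions now follow from orthogonality of martingale differences and the bound $(z-x)(x/z)^{2i}\le z/(i+1)$ on $[0,z]$. ∎

### 4.3 Multilevel estimation of Gram matrices

Call $(T,W)$ **regular** if:

- $T$ has at most $K^{O(1)}s$ rows, each a multiple of a coordinate vector;
- the columns of $ET^T$ have squared norms at most $K^{O(1)}d/s$;
- $W$ has at most $K^{O(1)}k$ columns, and $\|ET^T\|,\|W\|\le K^{O(1)}$.

**Lemma 4.4.** Let $(T,W)$ be regular and $L=[Q,ET^TW]$. A fast algorithm w.h.p. estimates $L^TL$ with spectral error at most $g/K^4$. The same holds with $V,E^T$ in place of $Q,E$.

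*Proof.* Give the rows of $W$ the average of the uniform and squared-length distributions. Then $[TE^T,W]$ is $K^{O(1)}d$-flat. Choose $n_0=K^{O(1)}d$ large enough for Lemma 3.4, and put $n_j=\lceil K^jn_0\rceil$. With sampling matrices $\Omega_j$ having $n_j$ rows, define
$$L_j=[Q,\ ET^T\Omega_j^T\Omega_jW].$$
Once $n_j$ reaches the number of rows of $W$, set $L_j=L$ and stop. There are $O(1/\gamma)$ levels. Also set $L_{-1}=0$ and $n_{-1}=d$. By Lemma 3.4,
$$\|L_{j+1}-L_j\|\le\delta_j:=K^{O(1)}\sqrt{d/n_j}.$$

The matrix $L^TL$ is the symmetric part of $\sum_j(L_{j+1}-L_j)^T(L_{j+1}+L_j)$. To estimate the $j$th term, apply Lemmas 3.3 and 3.4 to $[(L_{j+1}-L_j)/\delta_j,\ L_{j+1}+L_j]$. Sampling $a_j\ge K^{O(1)}k$ rows gives error $K^{O(1)}\delta_j\sqrt{k/a_j}$. Hence
$$a_j=K^{O(1)}\big(k+kd/(n_jg^2)\big)$$
suffices. Evaluating these rows costs
$$K^{O(1)}(a_j+d)n_{j+1}k^{\omega-2}\le K^{O(1)}(ds+kd/g^2)k^{\omega-2}.$$
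This is cheap because $k\le d$ and $d/g\asymp s$. ∎

**Lemma 4.5.** For $L$ as above and $P=[V,E^TL]$, a fast algorithm w.h.p. estimates $P^TP$ with spectral error at most $g/K^3$.

*Proof.* Draw $S$, with $K^{O(1)}s$ rows, from the average of $p$ and the distribution of Lemma 3.3 for $L$. Put $P_0=[V,E^TS^TSL]$ and $\Delta=P-P_0$. With enough rows, Lemma 3.4 for $[E,L]$ gives $\|\Delta\|^2\le g/K^4$. So we may ignore $\Delta^T\Delta$. Computing $SL$ is cheap, and Lemma 4.4 estimates $P_0^TP_0$.

It remains to estimate $P_0^T\Delta$. Draw $T'$, with $K^{O(1)}s$ rows, from the average of $p'$ and the distributions of Lemma 3.3 for $P_0$ and $\Delta$. Put $W'=T'P_0$. Since $k/s\lesssim g$, with enough rows Lemma 3.4 for $[P_0,\Delta/\sqrt g]$ gives $\|P_0^T\Delta-W'^TT'\Delta\|\le g/K^4$.

The nonzero block of $W'^TT'\Delta$ is
$$(ET'^TW')^TL-W'^T(T'E^TS^T)(SL).$$
The second term is cheap to compute exactly. The first is a block of the Gram matrix of $[L,ET'^TW']$, which Lemma 4.4 estimates. ∎

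### 4.4 Regression from $O(k/\varepsilon)$ rows

**Lemma 4.6.** Let $Y$ be an explicit matrix with $K^{O(1)}s$ rows and at most $k$ orthonormal columns. A cheap algorithm finds $\Phi$, with $O(k/\varepsilon)$ nonzero columns, such that for each fixed $X$, with probability $0.99$,
$$\|X-Y\Phi X\|_F^2\le(1+\varepsilon)\|X-YY^TX\|_F^2 .$$

*Proof.* Start with $Y_0=Y$ and $\Phi_0=0$. Suppose that $Y_j$ has $k_j\ge1$ columns. Draw $S$, with $a_j=\lceil C2^jk_j/\varepsilon\rceil$ rows, according to the squared row norms of $Y_j$. Let $G=Y_j^TS^TSY_j$. Let $G^\sharp$ invert the eigenvalues of $G$ that are at least $1/2$ and annihilate the others.

Let $Y_{j+1}$ be $Y_j$ times the eigenvectors of $G$ with eigenvalue below $1/2$, and put
$$\Phi_{j+1}=\Phi_j+Y^TY_jG^\sharp Y_j^TS^TS(I-Y\Phi_j).$$
Stop when $k_{j+1}=0$, and abort if $k_{j+1}>k_j/4$. The number of sampled rows, and hence of nonzero columns, is $O(k/\varepsilon)$.

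Write $X-Y\Phi_jX=Y_jX_j+R_j$ with $Y_j^TR_j=0$. The update gives
$$R_{j+1}=R_j-Y_jG^\sharp Y_j^TS^TSR_j,$$
so $\|R_{j+1}\|_F^2\le\|R_j\|_F^2+4\|Y_j^TS^TSR_j\|_F^2$. By Lemma 3.4,
$$\mathbb E\|G-I\|_F^2\le k_j^2/a_j,\qquad\mathbb E\|Y_j^TS^TSR_j\|_F^2\le(k_j/a_j)\|R_j\|_F^2 .$$
Except with probability $40(3/4)^j/C$, these two squared norms are at most $k_j/16$ and $\frac\varepsilon{24}(2/3)^j\|R_j\|_F^2$. In that case $k_{j+1}\le k_j/4$, and $\|R_j\|_F^2$ grows by a factor at most $1+\frac\varepsilon6(2/3)^j$.

The product of these factors is at most $e^{\varepsilon/2}\le1+\varepsilon$. Taking $C$ large completes the proof. ∎

**Lemma 4.7.** Let $Y$ be compressed, with $m$ rows and at most $k$ columns. A fast algorithm finds $\Phi$, with $O(k/\varepsilon)$ nonzero columns, such that with probability $0.98$
$$\|A-Y\Phi A\|_F^2\le(1+O(\varepsilon))\|A-YY^\dagger A\|_F^2 .$$

*Proof.* Let $Y_0$ be an orthonormal basis of the range of $Y$, and let $R_0=A-Y_0Y_0^TA$. Condition $Y$ and use Lemmas 3.3 and 3.4 to draw $S$ with $K^{O(1)}s$ rows. With probability $0.99$,
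$$\|Y_0^TS^TSY_0-I\|\le\tfrac12,\quad\|Y_0^TS^TSR_0\|_F^2\le\varepsilon\|R_0\|_F^2,\quad\|SR_0\|_F\lesssim\|R_0\|_F .$$
Apply Lemma 4.6 to an orthonormal basis $Y'$ of the range of $SY$, obtaining $\Phi'$. Return $\Phi=(SY)^\dagger Y'\Phi'S$.

Write $Y\Phi A=Y_0X$ and $X'=(SY_0)^\dagger SA$. By Lemma 4.6 and Pythagoras, $\|SY_0(X-X')\|_F^2\le\varepsilon\|SR_0\|_F^2$. Also $\|X'-Y_0^TA\|_F^2\le4\varepsilon\|R_0\|_F^2$. The error equals $\|R_0\|_F^2+\|X-Y_0^TA\|_F^2$, so the claim follows. ∎

## 5 Near-optimal-time CUR

### 5.1 Algorithm description

The algorithm maintains a matrix $Z$ with $n$ rows, initially empty. Define $D$ and the deflated matrix $B$ by
$$x^TDx=\min_{c_0,c}\ \|x-Vc_0-Zc\|^2+\|c\|^2,\qquad B=EDE^T .\tag{2}$$
Then $0\preceq D\preceq I$ and $DV=0$. Hence $B=ADA^T\preceq AA^T$. Appending columns to $Z$ can only decrease $B$. Steps are run with the matrix $F$ of Lemma 5.2 below, for which $\tilde B$ is close to $B$.

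To *record* a state $(T,W)$ means to store $T$ and an orthonormal basis of the range of $W$. Let $J=10\ell$, and let $\Lambda$ be a sufficiently large constant times $J^4$.

**Algorithm 1.**

1. **Preprocessing.** Apply Lemma 4.1.

2. **Deflation.** For $q=1,2,4,\dots$, up to the first power of two that is at least $\Lambda/g$, run a *phase* of $\Theta(\Lambda^2)$ rounds. A round does the following.
   - Compute $F$. Draw a fresh $T_0$ and a Gaussian weight matrix $W_0$ with $b=10kJ$ columns.
   - Run $J$ consecutive *stretches* of $q+1$ steps each, without sources. Orthonormalize the weights at the start of each stretch, and record the state after its $q$th step.
   - Transfer the final state with $N'=\beta$. This gives $S$ and a weight matrix. Let $W^\circ$ be an orthonormal basis of the range of that matrix.
   - Define $\Xi$ from $E^TS^T$ by zeroing each row $j$ whose squared norm exceeds $Kh_0p'_j$. Append $K^{1/4}\Xi W^\circ$ to $Z$, storing only $S$ and $W^\circ$.

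3. **Resolvents.** Recompute $F$ and find $z_0$ by Lemma 5.5. Take $q=\Theta(\ell/g)$. Let $\mathcal P$ be the space of functions on $\{0,\dots,q-1\}$ that are polynomials of degree $O(\ell)$ on $\{0\}$ and on each interval $[2^i,2^{i+1})$. Repeat the following $\Theta(\ell)$ times.
   - From the zero state, run $q$ steps, dividing by $z_0$ after each, and record the final state. Use one column for each basis function $\varphi$ of $\mathcal P$ and each coordinate vector $e$ of the source space. That column has sources $a_j=\varphi(q-1-j)e$.

4. **Extraction.** Let $Y$ collect the values of all recorded states, and put $L=[Q,Y]$. Find $\alpha$ by Lemma 5.7.

5. **Selection.** Apply Lemma 4.7 to $A$ and $L\alpha$, obtaining $\Phi_1$. Apply it to $A^T$ and $A^T\Phi_1^T$, obtaining $\Phi_2$. The nonzero columns of $\Phi_1$ and $\Phi_2$ index $R$ and $C$, respectively. Return the corresponding submatrix $U$ of $\Phi_2^T\Phi_1$, undoing the initial scaling.

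### 5.2 Running time analysis

Preprocessing is fast. The matrix $Z$ has $\tilde O(k)$ columns. By Lemma 4.1(e), any $a$ rows of $Z$ or $F$ cost $K^{O(1)}(a+d)dk^{\omega-2}$, including the zeroing.

A step on $\tilde O(k)$ columns therefore costs $K^{O(1)}sdk^{\omega-2}$. Parts 2 and 3 perform $\tilde O(1/g)=\tilde O(s/d)$ such steps and $\tilde O(1)$ other cheap operations. Both parts are cheap.

There are $\tilde O(1)$ recorded states. So $Y=ET^TW$ for a regular pair, with $\tilde O(k)$ columns and $\|Y\|=\tilde O(1)$. Part 4 is fast by Lemma 5.7. After merging repeated indices, both $L\alpha$ and $A^T\Phi_1^T$ are compressed, so Part 5 is fast. Forming $U$ is cheap.

Put $x=k^\omega/\varepsilon^2\ge s$. The total time is $O(\mathrm{nnz}(A)+M^{C\gamma}x)$ for an absolute constant $C$. Young's inequality gives
$$\mathrm{nnz}(A)^{C\gamma}x\le\mathrm{nnz}(A)+x^{1/(1-C\gamma)}.$$
For sufficiently small $\gamma$, the time is therefore $O(\mathrm{nnz}(A)+x^{1+\eta})$.

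### 5.3 Error bounds

**Theorem 5.1.** With probability at least $0.9$, Algorithm 1 returns $C,U,R$ with $c,r=O(k/\varepsilon)$, $\operatorname{rank}(U)\le k$ and $\|A-CUR\|_F^2\le(1+O(\varepsilon))\tau$.

#### 5.3.1 Intermediate results

We first construct $F$.

**Lemma 5.2.** For every $Z$ that arises, a cheap algorithm w.h.p. finds an $h$-flat matrix $F$, given as $[V,Z]$ times an explicit matrix, with $\|F\|\le1$ and
$$B\preceq\tilde B\preceq B+\xi I .$$
Moreover, each vector $(I-D)v$ equals $Fa$ for some $a$ with $\|a\|\le2\|v\|$.

*Proof.* Put $G_0=[V,Z]^T[V,Z]+\operatorname{diag}(0,I)$ and $F_0=[V,Z]G_0^{-1/2}$. Then $D=I-F_0F_0^T$.

The zeroing makes $[V,Z]$ a $K^2h_0$-flat matrix. By Lemma 3.4, $\|Z\|^2=\tilde O(\sqrt K)$, so $G_0\succeq I/K$. Thus $F_0$ is $h$-flat.

By Lemma 3.4, sampling $O(h\ell/\xi^2)=K^{O(1)}s^2/d$ rows yields $G_1$ with $G_0\preceq G_1\preceq(1+\xi)G_0$. This is cheap, and $F=[V,Z]G_1^{-1/2}$ has all the stated properties. ∎

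A **witness of level $\lambda$** is a $k$-dimensional space of weights $w$, within one recorded state, whose values $y$ satisfy
$$\|A^Ty\|^2\ge\lambda\|y\|^2,\qquad\|w\|^2\le\Lambda\|y\|^2 .$$
Such a witness implies $\sigma_k^2\ge\lambda$. The next lemma says that a round is likely either to find a witness or to deflate $B$.

**Lemma 5.3.** For each phase $q$ there is an integer $\kappa\le\Lambda q$ with the following property. If $\|B\|\ge\theta$ at the start of a round, then with probability at least $1/2$ the round records a witness of level $\|B\|-\Lambda/q$ or halves $\operatorname{tr}B^\kappa$.

*Proof.* Put $z=\|B\|+\xi$. Scaling does not change ranges, so we may divide every step by $z$ in the analysis.

*Each stretch finds a witness or contracts most directions.* A stretch starts with orthonormal weights. Let $Y_q$ and $W_q$ be its values and weights after $q$ steps. Apply Lemma 4.3 to the noise, and the bound $(z-x)(x/z)^{2q}\le z/q$ to the mean. With probability $1-1/(100J)$,
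$$\operatorname{tr}\big(qY_q^T(zI-\tilde B)Y_q+W_q^TW_q\big)\lesssim Jb.\tag{3}$$
Let $\rho$ be a small constant times $1/J$.

Suppose that $Y_q$ has at least $2k$ singular values above $\rho$. Their right singular space contains a $k$-dimensional subspace on which the form in (3) is $\lesssim J^2\|c\|^2$. On this subspace the form is at most $\Lambda\|Y_qc\|^2$. Since $\tilde B\preceq AA^T+\xi I$, this gives the required witness.

Otherwise, let $P$ project away from those fewer than $2k$ directions. By (1) and (3), with probability $1-1/(100J)$,
$$\|W_{q+1}P\|_F^2\lesssim J(\rho^2b+Jb/K).$$
The choice of $\rho$ makes this squared norm at most $k/2$. Hence $\sigma_{4k+1}(W_{q+1})\le1/2$.

*Contraction in all stretches captures every output.* Let $\mathcal M$ be the linear map on weights given by all $q'=J(q+1)$ steps. It is independent of $W_0$, and the final weights span the range of $\mathcal MW_0$. Put $j=4kJ+1$. If all stretches contract, the singular value inequality for products gives
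$$\sigma_j(\mathcal MW_0)\le2^{-J}\|W_0\| .$$
Let $V_*$ hold the top $j$ right singular vectors of $\mathcal M$. The matrix $\Omega=V_*^TW_0$ is $j\times b$ Gaussian with $b\ge2j$. With probability $1-o(1)$ we have $\sigma_j(\Omega)\ge1$ and $\|W_0\|\le M$. Then $\sigma_j(\mathcal M)\le\sigma_j(\mathcal MW_0)\le2^{-J}M$.

For any $w$, the vector $w-W_0\Omega^\dagger V_*^Tw$ is orthogonal to $V_*$. Therefore
$$\operatorname{dist}\big(\mathcal Mw,\operatorname{range}(\mathcal MW_0)\big)\le\|w\|/M\quad\text{for all }w.\tag{4}$$

*An ideal input.* Put $j_0=\ell q'+1$ and $\kappa=2(j_0+q')+1\le\Lambda q$. Let $\psi=\operatorname{tr}(B/z)^\kappa$. Then $\psi\ge(1-\xi/\theta)^\kappa\ge1/2$. Also
$$\operatorname{tr}(B/z)^{2j_0-2}\lesssim\psi .$$
Indeed, the eigenvalues of $B/z$ below $e^{-1/q'}$ contribute at most $me^{-2\ell}\le1$. For the others, the two powers agree within a constant factor.

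Consider the input weights $W_*=\frac1{2z}T_0DE^T(B/z)^{j_0-1}$. We have $\mathbb E\|W_*\|_F^2\lesssim\psi$. Their value has mean $(B/z)^{j_0}$ and variance $\lesssim\xi\psi$. Moreover $\|(\tilde B/z)^{q'}-(B/z)^{q'}\|\le q'\xi$. By Lemma 4.3, with probability $0.95$:

- $\|W_*\|_F^2+\|\mathcal MW_*\|_F^2\lesssim\psi$;
- the value of $\mathcal MW_*$ is within squared Frobenius distance $O(\psi/\sqrt K)$ of $(B/z)^{(\kappa-1)/2}$.

By (4), both properties persist when $\mathcal MW_*$ is projected onto the range of $\mathcal MW_0$.

Now apply the final transfer to these projected weights, using Lemma 4.2 with $X=E$. By Markov's inequality, each row of $E^TS^T$ is zeroed with probability at most $1/K$. So zeroing these rows in a fixed matrix removes at most a $1/K$ fraction of its squared Frobenius norm in expectation. Write $Z_+=K^{1/4}\Xi W^\circ$ for the new columns. It follows that, with probability $0.95$, some matrix $X$ satisfies
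$$\|E^T(B/z)^{(\kappa-1)/2}-Z_+X\|_F^2+\|X\|_F^2\lesssim\psi/\sqrt K .\tag{5}$$

*The trace drops.* Put $H=D^{1/2}E^TED^{1/2}$ and $\Theta=(I+D^{1/2}Z_+Z_+^TD^{1/2})^{-1/2}$. By (2), the new $D$ is $D^{1/2}\Theta^2D^{1/2}$. So the new matrix $B_+$ has the same nonzero eigenvalues as $\Theta H\Theta$.

Since $\|\Theta\|\le1$, Jensen's inequality gives $(v^T\Theta H\Theta v)^\kappa\le v^T\Theta H^\kappa\Theta v$ for unit vectors $v$. Summing over an eigenbasis of $\Theta H\Theta$,
$$\operatorname{tr}B_+^\kappa\le\operatorname{tr}(\Theta H^\kappa\Theta)=\min_X\ \|D^{1/2}(E^TB^{(\kappa-1)/2}-Z_+X)\|_F^2+\|X\|_F^2 .$$
By (5), this is $O(z^{\kappa-1}\psi/\sqrt K)\le\frac12\operatorname{tr}B^\kappa$. The failure probabilities sum to less than $1/2$. ∎

Let $k'$ be the number of indices $i\le k$ with $\sigma_i^2\ge4\theta$.

**Lemma 5.4.** After deflation, w.h.p. the following holds for each $i\le k'$: either $\|B\|\le\sigma_i^2-5g$, or a witness of level $\sigma_i^2-6g$ has been recorded.

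*Proof.* We claim that w.h.p. phase $q$ ends in one of three situations:

1. $\|B\|<\theta$;
2. there is a witness of level $\|B\|-\Lambda/q$;
3. $\|B\|$ has dropped by at least $12\Lambda/q$ during the phase.

Suppose the first two fail. Then Lemma 5.3 gives $\Omega(\Lambda^2)$ halvings of the trace w.h.p. We have $\|B\|^\kappa\le\operatorname{tr}B^\kappa\le m\|B\|^\kappa$ and $\kappa\le\Lambda q$. With enough rounds, $\|B\|$ is therefore divided by at least $\exp(12\Lambda/(\theta q))$. As it stays at least $\theta$, the third situation holds.

By induction, phase $q$ ends with $\|B\|\le\max\{\sigma_k^2,\theta\}+\Lambda/q$. The last phase thus starts with $\|B\|\le\sigma_i^2+2\Lambda/q$, and it has $g/2\le\Lambda/q\le g$. Each of the three situations now implies the lemma. ∎

From now on $B$, $F$ and $\tilde B$ are fixed.

**Lemma 5.5.** Let $z=\max\{\|\tilde B\|,\theta\}$. A cheap algorithm finds $z_0\in[z,z+2g]$ with probability $0.99$.

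*Proof.* Run $q=\Theta(\ell/g)$ steps without sources or division, from a fresh $T_0$ and a Gaussian vector $w_0$. Let $\mathcal M$ be the resulting map on weights. By Lemma 4.3, $\|\mathcal Mw_0\|\le M^{O(1)}z^q$ with probability $0.999$.

If $\|\tilde B\|\ge\theta$, a top unit eigenvector of $\tilde B$ equals $Ex$ with $\|x\|\lesssim1$. Lemma 4.3 for the input $T_0x/2$ then shows that $\|\mathcal M\|\gtrsim z^q$ with probability $0.995$. Gaussian anticoncentration gives $\|\mathcal Mw_0\|\gtrsim\|\mathcal M\|$ with probability $0.999$.

So $\max\{\|\mathcal Mw_0\|^{1/q},\theta\}$ is within $g$ of $z$. Return this number plus $g$. ∎

Write a coefficient vector for $L=[Q,Y]$ as $c=(c_Q,c_Y)$. The next lemma shows that $L$ captures every significant singular value, with controlled coefficients.

**Lemma 5.6.** W.h.p., for each $i\le k'$ there is an $i$-dimensional space of coefficient vectors on which
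$$\|A^TLc\|^2\ge(\sigma_i^2-7g)\big(\|Lc\|^2+\xi\|c_Y\|^2\big).$$

*Proof.* Suppose first that $\|B\|>\sigma_i^2-5g$. Then $\sigma_i^2\le2$, and the witness of Lemma 5.4 suffices because $2\Lambda\xi\le g$.

Otherwise put $z=\sigma_i^2-g\ge z_0+g$ and $\mathcal R=zI-\tilde B\succeq gI$.

*An ideal vector.* Let $u$ lie in the span of the top $i$ left singular vectors of $A$. Put $x=(I-D)A^Tu$ and
$$\phi(y)=-y^T\mathcal Ry+2y^TAx-u^TAx .$$
We have $\|A^Ty\|^2=y^TBy+\|(I-D)^{1/2}A^Ty\|^2$. Bound the last term below by its tangent at $u$, and use Lemma 5.2. This gives
$$\|A^Ty\|^2-(z-\xi)\|y\|^2\ge\phi(y),\qquad\phi(u)\ge\|A^Tu\|^2-z\|u\|^2\ge\frac g{\sigma_i^2}\|A^Tu\|^2 .\tag{6}$$
The maximizer of $\phi$ is $y_*=\mathcal R^{-1}Ax$. Define a Euclidean norm on the vectors $u$ by $\mu^2=\|y_*\|^2+\|A^Tu\|^2$.

Let $a_1=\Sigma V^Tx/z$, and write $x=Fa_2$ as in Lemma 5.2. Since $zQa_1=\mathcal Ry_*-Ex$, we have $\|a\|\lesssim\mu$. The vector $y^\circ=y_*-Qa_1$ satisfies $\mathcal Ry^\circ=\Gamma a$ and $\|y^\circ\|\lesssim\mu$.

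*One run.* Put $\rho=z_0/z\le1-g/3$, and consider a run with sources $a_j=\rho^{q-j}a$. Its mean trajectory is
$$\bar y_j=\rho^{q-j}\big(I-(\tilde B/z)^j\big)y^\circ .$$
Let $y$ and $w$ be its final value and weights, and put $\nu=y-y^\circ$. Apply Lemma 4.3 with divisor $z_0$, with $z'=z$, and with $\mu_j=O(\rho^{q-j}\mu)$. Use $(z-z_0)/(1-\rho^2)\le z$, $\rho\le2/z$ and $\rho^{q-1}\le M^{-10}$. We obtain
$$\mathbb E\,\mathcal E\lesssim\xi\ell\mu^2/z,\qquad\text{where }\ \mathcal E=\nu^T\mathcal R\nu+\xi z\|w\|^2 .\tag{7}$$

The function $l\mapsto\rho^l$ is uniformly within $M^{-10}$ of an element of $\mathcal P$. To see this on an interval $[l_0,2l_0)$, use zero if $l_0\ln(1/\rho)\ge10\ell$, and a Taylor polynomial of degree $O(\ell)$ otherwise. This replacement changes each source by at most $\rho M^{-10}\|a\|$. By linearity and Lemma 4.3, it preserves (7).

Thus each run of Part 3 contains a combination of columns, linear in $u$, that satisfies (7).

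*All $u$ simultaneously.* The quantity $\mathcal E$ is a positive semidefinite quadratic form in $u$. Restrict it to any fixed subspace and apply Markov's inequality to its trace relative to $\mu^2$. With probability $1/2$, we have $\mathcal E\lesssim\xi\ell\mu^2/z$ on a subspace of at least half the dimension.

Use the current run on that subspace, and pass its $\mu$-orthogonal complement to the next run. W.h.p. $O(\ell)$ runs exhaust the space. Adding the pieces gives a linear map $u\mapsto c$ with $Lc=y_*+\nu$ and
$$\mathcal E:=\nu^T\mathcal R\nu+\xi z\|c_Y\|^2\lesssim\xi\ell^2\mu^2/z\quad\text{for all }u .$$

Now $\phi(Lc)\ge\phi(u)-\nu^T\mathcal R\nu$ and $g\|Lc\|^2\ge\frac g2\|y_*\|^2-\mathcal E$. By (6),
$$\|A^TLc\|^2-(z-2g)\|Lc\|^2-\xi z\|c_Y\|^2\ge\frac g{\sigma_i^2}\|A^Tu\|^2+\frac g2\|y_*\|^2-2\mathcal E .$$
The first two terms on the right sum to $\Omega(g\mu^2/z)$, and $\xi\ell^2=o(g)$. So the right side is positive for $u\ne0$. This proves both the inequality and the injectivity of $u\mapsto c$. ∎

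It remains to extract $k$ directions. Here $L$ may be ill conditioned and $\Sigma$ arbitrarily large, so we regularize.

**Lemma 5.7.** Given the conclusion of Lemma 5.6, a fast algorithm w.h.p. finds $\alpha$, with at most $k$ columns, such that $\|A-(L\alpha)(L\alpha)^\dagger A\|_F^2\le\tau+O(kg)$.

*Proof.* Put $G=L^TL$, $I_Y=\operatorname{diag}(0,I)$ and $\xi_1=g/K^2$. By Lemma 4.4 we can find $\tilde G$ with
$$\xi_1I\preceq\tilde G-G-\xi I_Y\preceq2\xi_1I .$$
Let $H$ be the Gram matrix of $[V,E^TL]$, with blocks $H_{ij}$. Let $\hat H$ be a symmetric estimate of it from Lemma 4.5.

Put $\Sigma_0=[\Sigma;0]$. For $X=\Theta-\Sigma_0V^T$ we have $A-L\Theta=E-LX$. Define
$$f(X)=\|E\|_F^2-2\langle L^TE,X\rangle+\operatorname{tr}(X^T\tilde GX)\ \ge\ \|A-L\Theta\|_F^2+\xi_1\|X\|_F^2 .\tag{8}$$

*The choice of $\alpha$.* Suppose that $\alpha^T\tilde G\alpha=I$, and put $\Sigma_\alpha=(I-\alpha\alpha^T\tilde G)\Sigma_0$. Among all $\Theta$ with columns in the range of $\alpha$, the function $f$ is minimized at
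$$X_\alpha=-\Sigma_\alpha V^T+\alpha\alpha^TL^TE .$$
The minimum is
$$f(X_\alpha)=\|E\|_F^2+\operatorname{tr}(\Sigma_\alpha^T\tilde G\Sigma_\alpha H_{11})+2\langle H_{21},\Sigma_\alpha\rangle-\operatorname{tr}(\alpha^TH_{22}\alpha).$$
Define $\hat f(\alpha)$ by replacing $H$ with $\hat H$ in this formula and adding $\xi_1\|\alpha\|_F^2$. Expanding gives
$$\hat f(\alpha)=\text{const}-\operatorname{tr}\Big(\alpha^T\big([\tilde G\Sigma_0,I]\,\hat H\,[\tilde G\Sigma_0,I]^T-\xi_1I\big)\alpha\Big).$$
So a generalized eigenvalue problem of size $\tilde O(k)$ minimizes $\hat f$ over all such $\alpha$ with at most $k$ columns. We return the minimizer.

Since $\|L\alpha\|\le1$, we have $\|\Sigma_\alpha\|_F\lesssim\|X_\alpha\|_F+\|\alpha\|_F$. Also $\Sigma_\alpha$ has at most $2k$ columns, $\|\tilde G\|=\tilde O(1)$, and $\|\hat H-H\|\le\xi_1/K$. Therefore
$$\big|\hat f(\alpha)-f(X_\alpha)-\xi_1\|\alpha\|_F^2\big|\le\xi_1\big(k+\|X_\alpha\|_F^2+\|\alpha\|_F^2\big).\tag{9}$$
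By (8) and (9), projecting $A$ onto the range of $L\alpha$ has squared error at most $\hat f(\alpha)+\xi_1k$. It suffices to exhibit one $\alpha$ with $\hat f(\alpha)\le\tau+O(kg)$.

*A good candidate.* Let $\alpha_*$ hold the top $k'$ eigenvectors of the pencil $(L^TAA^TL,\ G+\xi I_Y)$, orthonormal for the second form. By Lemma 5.6, the eigenvalues are at least $\sigma_i^2-7g\ge\theta$. Put $\Theta=\alpha_*\alpha_*^TL^TA$ and $X=\Theta-\Sigma_0V^T$. By Lemma 4.1(c),
$$\|A-L\Theta\|_F^2+\xi\|\Theta_Y\|_F^2\le\|A\|_F^2-\sum_{i\le k'}(\sigma_i^2-7g)\le\tau+O(kg).\tag{10}$$

The first term is at least $\tau$, so $\|X_Y\|_F^2=\|\Theta_Y\|_F^2\lesssim Kk$. The rows of $\alpha_*^TL^TA$ are orthogonal, with squared norms at least $\theta$. Hence also $\|(\alpha_*)_Y\|_F^2\lesssim Kk$.

Next, $\|E\|_F^2\ge\|A-A_{2k}\|_F^2\ge\tau-k$ and $\operatorname{rank}(LX)\le3k$. So (10) gives $\|LX\|_F^2-2\sqrt{3k}\,\|LX\|_F\lesssim k$, and thus $\|LX\|_F^2\lesssim k$.

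Every coefficient vector satisfies $\|c_Q\|\lesssim\|Lc\|+\|Y\|\|c_Y\|$. It follows that $\|X\|_F^2$ and $\|\alpha_*\|_F^2$ are at most $K^2k$. With (10), this gives $f(X)\le\tau+O(kg)$.

Take $\alpha=\alpha_*(\alpha_*^T\tilde G\alpha_*)^{-1/2}$. Then $\|\alpha\|_F\le\|\alpha_*\|_F$ and $f(X_\alpha)\le f(X)$. By (8), $\xi_1\|X_\alpha\|_F^2\le f(X_\alpha)-\tau=O(kg)$. Now (9) gives $\hat f(\alpha)\le\tau+O(kg)$. ∎

#### 5.3.2 Proof of Theorem 5.1

By construction $CUR=A\Phi_2^T\Phi_1A$. Each of $\Phi_1$ and $\Phi_2$ has at most $k$ rows and $O(k/\varepsilon)$ nonzero columns. Apply Lemma 4.7 twice, then Lemma 5.7, and recall that $kg\asymp\varepsilon\tau$:
$$\begin{aligned}
\|A-CUR\|_F^2&\le(1+O(\varepsilon))\|A-L\alpha\Phi_1A\|_F^2\\
&\le(1+O(\varepsilon))\|A-(L\alpha)(L\alpha)^\dagger A\|_F^2\\
&\le(1+O(\varepsilon))\tau .
\end{aligned}$$
Lemma 4.1, Lemma 5.5 and the two uses of Lemma 4.7 fail with total probability at most $0.08+o(1)$. The remaining lemmas fail with total probability $o(1)$. ∎

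Dividing $\varepsilon$ by an absolute constant and using Section 5.2 proves Theorem 1.2.

## 6 Lower bound

The bounds on $c$ and $r$ are optimal by [1]. We now consider the two exponents in the running time.

**Theorem 6.1.**

(a) For every sufficiently small $\varepsilon$ there is a matrix with $O(1/\varepsilon)$ nonzeros for which every solution of the CUR problem with $k=1$ has $\mathrm{nnz}(U)=\Omega(\varepsilon^{-2})$.

(b) One CUR problem of size $(k+1)\times(k+1)$, with any $\varepsilon<1$, yields the inverse of a given nonsingular $k\times k$ matrix to arbitrary accuracy.

*Proof.* (a) Let $n=\lceil1/\varepsilon\rceil$ and index by $0,\dots,n$. Put $A_{00}=1$ and $A_{0j}=A_{j0}=A_{jj}=n^{-1/2}$ for $j\ge1$, with zeros elsewhere. Then $\|A\|_F^2=4$.

Let $f=n^{-1/2}\sum_{j\ge1}e_j$. On the span of $e_0$ and $f$, the matrix acts as $\left(\begin{smallmatrix}1&1\\1&n^{-1/2}\end{smallmatrix}\right)$. Its other eigenvalues equal $n^{-1/2}$. For large $n$, we therefore have $\sigma_1^2-\sigma_2^2\ge1$, and the top unit eigenvector $u=u_0e_0+u_1f$ has $u_0-u_1\ge0.3$.

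Let the unit vector $x$ span the range of a solution $CUR$. The squared error is at least $\tau+\sin^2\angle(x,u)$. After choosing the sign of $x$, we get $\|x-u\|=O(\sqrt\varepsilon)$. We can write
$$x=a(e_0+f)+\sum_{j\in I}b_j(e_0+e_j),$$
where $|I|$ is at most the number of nonzero rows of $U$.

Suppose that $|I|\le n/2$. The coordinates outside $I\cup\{0\}$ give $|a-u_1|=O(\sqrt\varepsilon)$. The coordinates in $I$ then give $\|b\|=O(\sqrt\varepsilon)$. Coordinate $0$ gives $\sum_jb_j\ge1/4$. By Cauchy–Schwarz, $|I|=\Omega(1/\varepsilon)$, and this also holds if $|I|>n/2$.

By symmetry, $U$ has $\Omega(1/\varepsilon)$ nonzero columns as well. Since it has rank one, it has $\Omega(\varepsilon^{-2})$ nonzero entries.

(b) Given $X$, take $A=\operatorname{diag}(X,\delta)$ with $\delta>0$, so that $\tau\le\delta^2$. The leading block of $CUR$ is $XU'X$, where $U'$ is read off from $U$ by adding entries with repeated indices. Then $\|X-XU'X\|_F\le\sqrt2\,\delta$. Hence $\|U'-X^{-1}\|_F\le\sqrt2\,\delta\|X^{-1}\|^2$, and $\delta$ is arbitrary. ∎

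**Remark.** Theorem 6.1 treats the two exponents separately. It does not show that the product $k^\omega/\varepsilon^2$ is necessary for every pair $(k,\varepsilon)$. Part (a) also relies on $U$ being written entry by entry, as Definition 1.1 requires.
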